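# Asymptotic completeness for leaky wires: the sharp decay rate of the curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $H=-\Delta-\alpha\delta_\Gamma$ in the plane, where $\Gamma$ has finitely many ends with distinct directions and curvature $O(s^{-\beta})$. For every $\beta>1$ we prove that $H$ has no singular continuous spectrum, that the wave operators exist, and that they are complete at negative energies. If $\beta\ge 3/2$, they are complete at all energies. This exponent is sharp: for every $\beta\in(1,3/2)$ there are smooth curves with an additional, whispering-gallery scattering channel.

## 1. Results

### 1.1 The model

Fix $\alpha>0$. Let $\Gamma$ consist of finitely many compact unit-speed $C^1$ arcs and $N\ge1$ *ends*, which are unit-speed $C^2$ curves $\gamma_j:[0,\infty)\to\mathbb R^2$. The pieces may meet or cross. Write $\gamma_j''=\kappa_jn_j$, with $n_j$ the unit normal. For some $\beta>1$ we assume:

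$(A_\beta)$  $\kappa_j(s)=O(s^{-\beta})$, and the directions $\omega_j=\lim_{s\to\infty}\gamma_j'(s)$ are distinct.

The ends need not have asymptotes. Let $H_0=-\Delta$, and let $H$ be the self-adjoint operator of the form
$$q(u,v)=\int\nabla\bar u\cdot\nabla v-\alpha\int_\Gamma\bar uv,\qquad u,v\in H^1(\mathbb R^2).$$

Put $\mu=\min(\beta,3/2)-1$. When discussing the $j$th end we rotate so that $\omega_j=e_1$, and often omit $j$. Its far part is a graph $x_2=f(x_1)$ with
$$f^{(k)}(x_1)=O(x_1^{1-\mu-k}),\qquad k=0,1,2.$$
For $|y|<s$, the map $\Phi(s,y)=\gamma(s)+yn(s)$ satisfies $\Phi=\mathrm{id}+O(s^{1-\mu})$ and $D\Phi=\mathrm{Id}+O(s^{-\mu})$. So for small $c_0$ and large $r_0$, the cones $\mathcal C_j=\{x_1>r_0,\ |x_2|<c_0x_1\}$ are disjoint, $\Gamma\cap\mathcal C_j$ is the graph of $f$, and $(s,y)$ are $C^1$ coordinates on $\mathcal C_j$. There $s\asymp x_1$ and $|y|\asymp|x_2-f(x_1)|$. The metric is $g^2ds^2+dy^2$, with $g=1-y\kappa(s)$.

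Choose smooth $\zeta_0,\dots,\zeta_N\ge0$, homogeneous of degree $0$ for large $|x|$, with $\sum\zeta_j^2=1$. For $j\ge1$ we require $\operatorname{supp}\zeta_j\subset\mathcal C_j$, and $\zeta_j=1$ when $|x_2|\le c_0x_1/2$ and $x_1$ is large.

The operator $h=-\partial_y^2-\alpha\delta$ has the eigenvalue $-\alpha^2/4$, with eigenfunction $\varphi=\sqrt{\alpha/2}\,e^{-\alpha|y|/2}$, and $h\ge0$ on $\varphi^\perp$. Put $H_\parallel=-\partial_s^2-\alpha^2/4$ on $L^2(\mathbb R)$, and $J_ja=\zeta_j\,a(s)\varphi(y)$. The free and guided wave operators are
$$\Omega_0^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0},\qquad \Omega_j^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}J_je^{-itH_\parallel}\big|_{L^2_\pm},$$
where $L^2_\pm=\{a:\operatorname{supp}\hat a\subset\pm[0,\infty)\}$.

### 1.2 Previous results

Exner and Kondej [EK] treated the case where $\Gamma$ coincides with a single straight line outside a compact set. Their trace-class argument gives existence and completeness of the wave operators relative to that line. They asked for an extension to asymptotically straight curves.

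Dittrich [D] considered one simple $C^3$ curve with two asymptotes of distinct outgoing directions. His hypotheses include $\kappa,\kappa'\to0$ and imply $\gamma_j'-\omega_j=O(s^{-7/2})$. He proved that $(-\alpha^2/4,0)$ lies in $\sigma_{ac}(H)$ and contains no singular continuous spectrum and only a discrete set of eigenvalues. He also proved that the guided wave operators exist on that interval. He left completeness open and did not treat scattering at positive energies.

For regular potentials whose ends are exactly straight, radiation conditions and limiting absorption are studied in [EM, EMQV]. I know of no earlier completeness theorem for $H$ with curved ends, at any energy.

### 1.3 New results

**Theorem 1.** Assume $(A_\beta)$ with $\beta>1$, and let $\mathcal T=\{-\alpha^2/4,0\}$.

(a) $\sigma_{sc}(H)=\emptyset$. Eigenvalues outside $\mathcal T$ have finite multiplicity and no accumulation point in $\mathbb R\setminus\mathcal T$.

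(b) For each sign, $\Omega_0^\pm,\dots,\Omega_N^\pm$ exist and are isometries with orthogonal ranges. Moreover $\sigma_{ac}(H)=[-\alpha^2/4,\infty)$.

(c) The guided channels are complete at negative energies:
$$1_{(-\infty,0)}(H)\mathcal H_{ac}(H)\subset\bigoplus_{j=1}^N\operatorname{Ran}\Omega_j^\pm.$$

(d) If $\beta\ge3/2$, asymptotic completeness holds at all energies:
$$L^2(\mathbb R^2)=\mathcal H_{pp}(H)\oplus\bigoplus_{j=0}^N\operatorname{Ran}\Omega_j^\pm.\tag{1.1}$$

**Theorem 2.** Assume $(A_\beta)$ with $1<\beta<3/2$. Suppose that for large $s$ the first end is smooth, $|\kappa_1|\ge cs^{-\beta}$ with $c>0$, and $\kappa_1^{(n)}=O(s^{-\beta-n})$ for all $n$. Then the right side of (1.1) has infinite codimension.

For example, for the curve $x_2=(1+x_1^2)^{\nu/2}$ with $0<\nu<1$, **(1.1) holds if and only if $\nu\le1/2$.**

All of Theorem 1 applies to every curve in [D]. For those curves $\gamma_j'''$ is bounded, so Landau's inequality $\|F'\|_\infty^2\le4\|F\|_\infty\|F''\|_\infty$ on $[s,\infty)$, with $F=\gamma_j'-\omega_j$, gives $(A_{7/4})$. The wave operators of [D] are the negative-energy restrictions of $\Omega_1^\pm,\Omega_2^\pm$, because for bounded $y$ the coordinates $(s,y)$ approach Cartesian coordinates along the asymptote.

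I do not treat ends with the same direction, or accumulation of eigenvalues at $\mathcal T$.

**Methods and credit.** Parts (a)–(c) use Mourre theory and Kato smoothness. Part (d) uses Yafaev's radiation estimates [Y2], an asymptotic velocity as in [De], and an incoming/outgoing decomposition in the manner of Enss [E] and Davies–Simon [DS]. These confine a missing state to distance $O(\sqrt t)$ from $\Gamma$. A unique continuation argument in self-similar variables then excludes it. Theorem 2 uses the classical Airy ansatz for whispering galleries [BB]. It is analogous to Yafaev's extra channels for long-range three-body systems [Y3].

## 2. Preliminaries

We treat $t\to+\infty$ and write $\Omega_j=\Omega_j^+$; complex conjugation gives the other sign. We may assume $\beta\le3/2$, so that $\mu=\beta-1$. Write
$$\psi_t=e^{-itH}\psi,\qquad p=-i\nabla,\qquad \mathcal H_I=\operatorname{Ran}1_I(H),\qquad \|u\|_{(\sigma)}=\|\langle x\rangle^{-\sigma}u\|_{H^1}.$$
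Fix $\rho\in C_c^\infty(-2,2)$ with $0\le\rho\le1$ and $\rho=1$ on $[-1,1]$.

Since $\Gamma$ is a finite union of Lipschitz graphs, $\int_\Gamma|u|^2\le C\|u\|\|\nabla u\|$. Hence $q$ is closed and bounded below. For a fixed large $E_0$, the resolvent $R=(H+E_0)^{-1}$ maps $H^{-1}$ to $H^1$. Smooth multipliers satisfy $[H,\chi]=[H_0,\chi]$. In particular, $\langle x\rangle R\langle x\rangle^{-1}:L^2\to H^1$ is bounded.

The identity $q[wu]=\operatorname{Re}\langle wu,wHu\rangle+\|u\nabla w\|^2$, with $w=\langle x\rangle^{-\sigma}$, gives
$$\|u\|_{(\sigma)}^2\le C\|wu\|\,(\|wHu\|+\|wu\|),\qquad u\in D(H).\tag{2.1}$$

Call a family *escaping* if it is bounded in $D(H)$ and tends weakly to zero. By Rellich's theorem and (2.1), it then tends to zero in $\|\cdot\|_{(\sigma)}$ for every $\sigma>0$.

**Straightening.** Let $\tilde H=-\partial_s^2+h$, with form $\tilde q$. Put $U_ju=(\zeta_ju)\circ\Phi$, extended by zero, and $\Pi v=\int\varphi v\,dy$. For $u\in D(H)$ and $v=U_ju$, changing variables in $q$ gives, in $H^{-1}$,
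$$\tilde Hv=g\,(H\zeta_ju)\circ\Phi+\partial_s\big((g^{-1}-1)\partial_sv\big)+\partial_y\big((g-1)\partial_yv\big).\tag{2.2}$$
We have $g-1=O(|x|^{-\mu})$, and $\Gamma\cap\operatorname{supp}\zeta_0$ is bounded. So along an escaping family the IMS localization formula gives
$$q[u]=\|\nabla(\zeta_0u)\|^2+\sum_{j\ge1}\tilde q[U_ju]+o(1).\tag{2.3}$$
The quantities $\|u\|^2$ and $\|\nabla u\|^2$ split in the same way.

**Commutators.** Let $X$ be a real $C^1$ vector field, tangent to $\Gamma$ and vanishing on a ball containing $\Gamma\setminus\bigcup\mathcal C_j$. Suppose that $\operatorname{div}X\in C^1$ and that $DX$ and $\nabla\operatorname{div}X$ are bounded. Its flow $F_\theta$ preserves $\Gamma$. The unitary group
$$W_\theta u=(\det DF_\theta)^{1/2}u\circ F_\theta=e^{i\theta A_X}u,\qquad A_X=-i(X\cdot\nabla+\tfrac12\operatorname{div}X),$$
is strongly continuous on $H^1$, since $\det DF_\theta=\exp\int_0^\theta\operatorname{div}X\circ F_\tau\,d\tau$. Changing variables gives $\frac d{d\theta}q(W_\theta u,W_\theta v)=B_X(W_\theta u,W_\theta v)$, where
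$$B_X(u,v)=\int\nabla\bar u\cdot(DX+DX^T)\nabla v+\frac12\int\nabla\operatorname{div}X\cdot\nabla(\bar uv)-\alpha\int_\Gamma(n\cdot DX\,n)\bar uv.\tag{2.4}$$
Thus $B_X=i[H,A_X]$ is bounded from $H^1$ to $H^{-1}$, and $W_\theta^*HW_\theta-H=O(\theta)$ in that norm. The same holds for $H_0$, without the integral over $\Gamma$. If $X$ is bounded, then $B_X(u,v)=i\langle Hu,A_Xv\rangle-i\langle A_Xu,Hv\rangle$ on $D(H)$.

Below, $\chi_\infty$ denotes a smooth function that vanishes on a sufficiently large ball and equals $1$ near infinity.

## 3. Proof of Theorem 1(a)

We use the following form of Mourre's theorem [ABG, Corollary 7.2.11, Theorems 7.4.1–7.4.2]. Let $A$ be self-adjoint. Suppose that $\theta\mapsto e^{-i\theta A}Re^{i\theta A}$ has a norm-Hölder derivative, which implies $H\in C^{1,1}(A)$. Suppose also that each point of an open set $O$ has a neighbourhood $I$ with
$$1_I(H)\,i[H,A]\,1_I(H)\ge c\,1_I(H)+\text{compact},\qquad c>0.$$
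Then $O$ contains no singular continuous spectrum, and the eigenvalues in $O$ are locally finite, counting multiplicity. On compact $I\subset O\setminus\sigma_p(H)$, the resolvent is uniformly bounded from $(D(A),L^2)_{1/2,1}$ to its dual. In particular,
$$|\langle w,(H-z)^{-1}w\rangle|\le C\|w\|(\|w\|+\|Aw\|),\qquad \operatorname{Re}z\in I,\ \operatorname{Im}z\neq0.\tag{3.1}$$

Take $A=A_X$ with
$$X=\chi_\infty\Big(x+\sum_{j\ge1}\zeta_j\,\big(x_1f'(x_1)-f(x_1)\big)e_2\Big),$$
each summand being written in its own frame. On an end, $X=\chi_\infty x_1(1,f')$ is tangent. Also $DX-\mathrm{Id}$ and $\nabla\operatorname{div}X$ are $O(\langle x\rangle^{-\mu})$; neither involves $f'''$. By (2.4),
$$B_X=H+H_0+B',\qquad |B'(u,v)|\le C\|u\|_{(\mu/2)}\|v\|_{(\mu/2)}.$$

**Regularity.** Let a subscript $\theta$ denote conjugation by $W_\theta$. The derivative of $R_\theta$ is $-R_\theta(B_X)_\theta R_\theta$. We have $R_\theta-R=O(\theta)$ from $H^{-1}$ to $H^1$, and $(H+H_0)_\theta$ is locally Lipschitz from $H^1$ to $H^{-1}$. To handle $B'$, it suffices to prove
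$$\|(W_\theta-1)Ru\|_{(\mu/2)}\le C|\theta|^{\mu/4},\qquad\|u\|=1,\ |\theta|\le1.$$
Up to $O(\theta)$ in $H^1$, this vector equals $v=R(W_\theta-1)u$. Now $v$ is bounded in $D(H)$, and by duality $\|\langle x\rangle^{-1}v\|\le|\theta|\,\|AR\langle x\rangle^{-1}\|$. Hölder's inequality gives $\|\langle x\rangle^{-\mu/2}v\|\le C|\theta|^{\mu/2}$, and (2.1) gives the claim.

**The Mourre estimate.** Let $\lambda\notin\mathcal T$. It suffices to show that $\liminf B_X[u_n]\ge c(\lambda)>0$ for every normalized escaping sequence with $(H-\lambda)u_n\to0$. Indeed, if the estimate with constant $c(\lambda)/2$ failed on every neighbourhood of $\lambda$, we could choose such a sequence, orthonormal, with $B_X[u_n]\le c(\lambda)/2$.

We have $B_X[u_n]=\lambda+\|\nabla u_n\|^2+o(1)$. This settles $\lambda>0$.

Let $\lambda<0$. For each $j$, $(H-\lambda)\zeta_ju_n\to0$. For $j=0$, pairing with $\zeta_0u_n$ gives $\zeta_0u_n\to0$ in $H^1$. For $j\ge1$, (2.2) gives $(\tilde H-\lambda)U_ju_n\to0$ in $H^{-1}$. Put $a_n=\Pi U_ju_n$. Since $h\ge0$ on $\varphi^\perp$,
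$$U_ju_n-a_n\otimes\varphi\to0\text{ in }H^1,\qquad\|a_n'\|^2=(\lambda+\alpha^2/4)\|a_n\|^2+o(1).$$
If $\lambda<-\alpha^2/4$, this forces $u_n\to0$. So no such sequence exists, and $\lambda\notin\sigma_{ess}(H)$. Otherwise, $\|\varphi'\|^2=\alpha^2/4$ gives $B_X[u_n]\to2(\lambda+\alpha^2/4)>0$. This proves (a). ∎

Call a compact interval *good* if it avoids the closed countable set $\mathcal T\cup\sigma_p(H)$. **From now on $I$ is good.** For $\psi\in\mathcal H_I$, the family $\psi_t$ is escaping.

Apply (3.1) to $w=R1_{|x|<r}u$, with $r\ge1$; the right side is at most $Cr\|u\|^2$. Kato's smoothness criterion [RS, Theorems XIII.25 and XIII.30], applied to $R^{-1}\psi$, yields
$$\int\|1_{|x|<r}\psi_t\|^2dt\le Cr\|\psi\|^2,\qquad\psi\in\mathcal H_I.\tag{3.2}$$
Dyadic summation and (2.1) give
$$\int\|\psi_t\|_{(\beta/2)}^2dt\le C\|\psi\|^2.\tag{3.3}$$
The corresponding estimates for $H_0$ and $H_\parallel$ away from their thresholds are classical.

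## 4. Proof of Theorem 1(b) and (c)

We use the Kato–Lavine theorem [Y1, §4.5] in the following form.

**(KL)** Let $H_1,H_2$ be self-adjoint, let $J$ be bounded, and let $G_i$ be $H_i$-bounded. Suppose that
$$|\langle H_2u,Jv\rangle-\langle u,JH_1v\rangle|\le\|G_2u\|\|G_1v\|,\qquad\int\|G_ie^{-itH_i}1_I(H_i)w\|^2dt\le C\|w\|^2 .$$
Then $e^{itH_2}Je^{-itH_1}$ and $e^{itH_1}J^*e^{-itH_2}$ converge strongly on the spectral subspaces of the interior of $I$.

**The free channel.** Let $\hat\phi\in C_c^\infty$ be supported away from the rays $[0,\infty)\omega_j$. Choose a smooth $\chi$ that vanishes near $\Gamma$ and, for large $|x|$, is homogeneous of degree $0$ and equals $1$ on a conic neighbourhood of $\operatorname{supp}\hat\phi$. By non-stationary phase, $(1-\chi)e^{-itH_0}\phi$ and $[H_0,\chi]e^{-itH_0}\phi$ are $O(t^{-\infty})$. Cook's method and density give the isometry $\Omega_0$.

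**The guided channels.** Pair (2.2) with $a\otimes\varphi$ and use $\tilde H(a\otimes\varphi)=H_\parallel a\otimes\varphi$. Each error term contains a factor $O(|y|s^{-\beta})$ or a derivative of $\zeta_j$. On the far part of $\operatorname{supp}\nabla\zeta_j$ we have $|y|\ge cs$. The exponential decay of $\varphi$ and $\varphi'$ therefore gives
$$|\langle Hu,J_ja\rangle-\langle u,J_jH_\parallel a\rangle|\le C\|u\|_{(\beta/2)}\|\langle s\rangle^{-\beta/2}a\|_{H^2}.$$
By (KL) and (3.3), $e^{itH}J_je^{-itH_\parallel}$ converges strongly on $L^2(\mathbb R)$, and its adjoint converges strongly on $\mathcal H_{ac}(H)$. States in $L^2_\pm$ move to $s=\pm\infty$, so the limit is isometric on $L^2_+$ and zero on $L^2_-$. Since $J_j^*=\Pi gU_j$, we also obtain
$$\psi\in\mathcal H_I,\ \ \psi\perp\operatorname{Ran}\Omega_j\quad\Longrightarrow\quad\Pi U_j\psi_t\to0.\tag{4.1}$$

A state in $\operatorname{Ran}\Omega_j$, $j\ge1$, concentrates in arbitrarily narrow cones around $\omega_j$. The asymptotic mass of a free state in such cones tends to zero with the aperture. So the ranges are orthogonal. The intertwining relations and Section 3 identify $\sigma_{ac}(H)$. This proves (b).

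Let $\mathcal R$ be the orthogonal complement of all the ranges in $\mathcal H_{ac}(H)$. It reduces $H$, so it suffices to study $\psi\in\mathcal R\cap\mathcal H_I$ for good $I$. By (2.3) and (4.1),
$$q[\psi]=q[\psi_t]\ge-\frac{\alpha^2}4\sum_{j\ge1}\|\Pi U_j\psi_t\|^2+o(1)=o(1).$$
If $I\subset(-\infty,0)$, this forces $\psi=0$. Since $H\ge0$ on $\operatorname{Ran}\Omega_0$, (c) follows. ∎

## 5. Radiation estimate and velocity

Call a real $m\in C^\infty(\mathbb R^2)$ *admissible* if, for large $|x|$, it equals a function $m^\infty$ that is homogeneous of degree $1$ and equals $c_j\,x\cdot\omega_j$ on a conic neighbourhood of each $\omega_j$. Put
$$M=-i(\nabla m\cdot\nabla+\tfrac12\Delta m)=\tfrac i2[H,m],\qquad\mathcal N_m(u)^2=\int\nabla\bar u\cdot|m''|\nabla u+\|u\|^2_{(\beta/2)},$$
where $|m''|$ is the absolute value of the Hessian matrix.

**Lemma 3.** Let $m$ be admissible and $\psi\in\mathcal H_I$. Then
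$$\int\mathcal N_m(\psi_t)^2dt\le C\|\psi\|^2.\tag{5.1}$$
The same holds for the free evolution on compact energy intervals in $(0,\infty)$. The limit $V_m\psi=\lim e^{itH}M\psi_t$ exists and belongs to $\mathcal H_I$. Finally,
$$1_{|x|\le\Lambda t}\Big(M-\frac m{2t}\Big)\psi_t\to0\quad\text{for every }\Lambda,\tag{5.2}$$
$$\lim_{\Lambda\to\infty}\limsup_{t\to\infty}\|1_{|x|\notin[t/\Lambda,\Lambda t]}\psi_t\|=0.\tag{5.3}$$

*Proof.* The bounded field $X=\chi_\infty(\nabla m+\sum c_j\zeta_jf'(x_1)e_2)$ is tangent to $\Gamma$. Since $m''=0$ on the far part of $\Gamma$, (2.4) gives
$$B_X(u,v)=2\int\nabla\bar u\cdot m''\nabla v+O(\|u\|_{(\beta/2)}\|v\|_{(\beta/2)}).\tag{5.4}$$
Also $\|(A_X-M)u\|\le C\|u\|_{(\mu)}$.

Average the convex function $\max\{|x|,(1+\varepsilon)x\cdot\omega_1,\dots,(1+\varepsilon)x\cdot\omega_N\}$ over very small rotations, using a smooth even probability density, and multiply by $\chi_\infty$. For small $\varepsilon$ this gives an admissible $m_*$. For large $|x|$ we have $m_*''\ge0$ and $m_*\asymp|x|$, and $m_*=|x|$ outside narrow cones on which $m''=0$.

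The Hessian of a homogeneous function $r\,b(\vartheta)$ is $r^{-1}(b+b'')\,e_\vartheta\otimes e_\vartheta$. Hence $|m''|\le Cm_*''$ for large $|x|$. Let $X_*$ be the field associated with $m_*$. Integrating $\frac d{dt}\langle\psi_t,A_{X_*}\psi_t\rangle=B_{X_*}[\psi_t]$ and using (5.4) and (3.3) proves (5.1). The same argument applies to $H_0$.

By (5.4) and (5.1), (KL) applies to $J=A_XR$ with $H_1=H_2=H$. Since $(A_X-M)\psi_t\to0$, the limit $V_m$ exists. It commutes with $e^{-itH}$, and is a bounded self-adjoint operator on $\mathcal H_I$.

For compactly supported $u\in H^1$, integrating $i[H,m]=2M$ (first for bounded approximations of $m$) gives
$$mu_t=e^{-itH}(mu+2t\bar M_tu),\qquad\bar M_tu=\frac1t\int_0^te^{i\tau H}Mu_\tau\,d\tau.$$
Hence $u_t-(m/2t\pm i)^{-1}e^{-itH}(\bar M_t\pm i)u\to0$. This extends to all $u\in H^1$ by uniform boundedness. Since $\bar M_t\psi\to V_m\psi$,
$$\psi_t-(m/2t\pm i)^{-1}e^{-itH}(V_m\pm i)\psi\to0.\tag{5.5}$$
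Multiplying by $1_{|x|\le\Lambda t}(m/2t\pm i)$ proves (5.2).

By (5.5), $e^{itH}(m/2t\pm i)^{-1}e^{-itH}\to(V_m\pm i)^{-1}$ strongly on $\mathcal H_I$. So the distribution of $m_*/2t$ in the state $\psi_t$ converges weakly to the spectral measure of $V_{m_*}$ in $\psi$. An atom of mass $c>0$ at zero would give $\liminf\|1_{|x|<\varepsilon t}\psi_t\|^2\ge c$ for every $\varepsilon>0$. This contradicts (3.2) with $r=\varepsilon T$, integrated over $[0,T]$. So there is no such atom, and (5.3) follows. ∎

## 6. Proof of Theorem 1(d)

Now $\beta=3/2$, so $f^{(k)}=O(x_1^{1/2-k})$. Fix $\psi\in\mathcal R\cap\mathcal H_I$. We must show that $\psi=0$. We examine in turn distances from $\Gamma$ that are much larger than, comparable to, and much smaller than $\sqrt t$. Constants may depend on $\psi$.

### 6.1 Large distances

Let $S(K,t)$ be the union of the $N$ half-strips $\{x_1>0,\ |x_2|\le K\sqrt t\}$, each in the frame of its end.

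**Lemma 4.** $\displaystyle\lim_{K\to\infty}\limsup_{t\to\infty}\|\psi_t\|_{L^2(\mathbb R^2\setminus S(K,t))}=0$.

*Proof.* **Step 1: reduction.** Fix an $m_*$ as above and put $m_j=\zeta_j^2m_*$, with associated operators $M_j$. These functions are admissible, and $m_0$ vanishes near $\Gamma$. For $\Lambda\ge2$ let
$$G(p)=\rho(p_1/\Lambda)\rho(p_2/\Lambda)-\rho(\Lambda p_1)\rho(\Lambda p_2)\in C_c^\infty(\mathbb R^2\setminus0).$$
Then
$$\lim_{\Lambda\to\infty}\limsup_{t\to\infty}\|(1-G(p))M_j\psi_t\|=0.\tag{6.1}$$
At high frequencies this holds because $M_j\psi_t=e^{-itH}V_{m_j}\psi+o(1)$, and the first term is bounded in $H^1$. At low frequencies it holds because $M_j\psi_t=p\cdot(\psi_t\nabla m_j)+o(1)$.

We shall prove that $G(p)M_0\psi_T\to0$ and that, for $j\ge1$ and large $K$,
$$\limsup_{T\to\infty}\|1_{|x_1|\le\Lambda T,\ |x_2|\ge K\sqrt T}\,G(p)M_j\psi_T\|\le C_\Lambda/K.\tag{6.2}$$
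Given this, fix $\Lambda_0$. By (6.1), the norm of each $M_j\psi_T$ on $\{|x|\le\Lambda_0T\}\setminus S(K,T)$ tends to zero as $T\to\infty$ and then $K\to\infty$. By (5.2), the same holds for $(m_*/2T)\psi_T$. The lemma then follows from (5.3).

**Step 2: testing against free waves.** Let $m=m_j$. Let $\phi_t$ be a free solution with $\|\phi_t\|\le1$ and Fourier support in $\operatorname{supp}G$. The free asymptotics $x\sim2tp$ and Euler's identity give $M\phi_t-m^\infty(p)\phi_t\to0$. Since $\psi\perp\operatorname{Ran}\Omega_0$,
$$\langle\psi_t,M\phi_t\rangle\to0.\tag{6.3}$$

Let $0\le\chi(t,x)\le1$ be a smooth cutoff vanishing near $\Gamma\cap\operatorname{supp}m$. Then $H$ acts as $H_0$ on $\chi M\phi_t$, so
$$\frac d{dt}\langle\psi_t,\chi M\phi_t\rangle=\langle\psi_t,(\partial_t\chi+i[H_0,\chi])M\phi_t\rangle+2\int\nabla(\chi\bar\psi_t)\cdot m''\nabla\phi_t-\frac12\int(\Delta^2m)\chi\bar\psi_t\phi_t.$$
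Write $|\phi|_1=|\phi|+|\nabla\phi|$. The modulus of this derivative is at most $C\mathcal N_m(\psi_t)\mathcal N_m(\phi_t)+C\mathcal E(t)$, where
$$\mathcal E(t)=\Big\|\big(|\partial_t\chi|+|\Delta\chi|+\langle x\rangle^{-1}|\nabla\chi|\big)|\phi_t|_1+\sum_{k=1}^2|\partial_k\chi|\,|\partial_k\phi_t|_1\Big\|.$$
By (5.1), the integral of the first term over $[T_0,\infty)$ is at most $\epsilon(T_0)$, where $\epsilon(T_0)\to0$ uniformly in $\phi$.

For $j=0$, take $\chi=1$, integrate over $[T,\infty)$ and use (6.3). This gives $G(p)M_0\psi_T\to0$.

**Step 3: incoming and outgoing parts.** Let $j\ge1$. Constants now depend on $\Lambda$ but not on $K$ or $T$. Take $K$ large and $T\ge K^2$. Let $w$ be a unit vector supported in $\{|x_1|\le\Lambda T,\ x_2\ge K\sqrt T\}$; negative $x_2$ is symmetric.

Choose a smooth partition of unity $\theta_++\theta_-=1$ with $\operatorname{supp}\theta_+\subset[1/8,\infty)$ and $\operatorname{supp}\theta_-\subset(-\infty,1/4]$. Set
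$$\phi_t^\pm=e^{-i(t-T)H_0}G(p)\,\theta_\pm(\sqrt Tp_2/K)\,w.$$
We use $\phi^+$ for $t\ge T$ and $\phi^-$ for $0\le t\le T$. With $d=T+|t-T|$, let
$$\chi=\rho\Big(\frac{x_1}{10\Lambda d}\Big)\Big(1-\rho\Big(\frac{x_2}{K_0\sqrt d}\Big)\Big).$$
Since $f=O(\sqrt{x_1})$, we can fix $K_0=K_0(\Lambda)\ge1$ so that $\chi$ vanishes near $\Gamma\cap\mathcal C_j$. We claim that for each multi-index $\nu$ and $l=0,1$,
$$\|1_{|x_1|\ge10\Lambda d}\,\partial^\nu\phi_t^\pm\|\le\frac Cd,\qquad\|1_{|x_2|\le2K_0\sqrt d}\,\partial^\nu\partial_2^l\phi_t^\pm\|\le\frac{CT^{1-l/2}}{Kd}.\tag{6.4}$$

As $G$ is a difference of two products, these are one-dimensional estimates. The first follows from non-stationary phase, because $|p_1|\le2\Lambda$.

For the second, put $z=x_2/\sqrt T$, $\xi=\sqrt Tp_2$ and $\tau=(t-T)/T$. The relevant kernel is
$$T^{-l/2}\int e^{i\xi(z-z')-i\tau\xi^2}a(\xi)\,d\xi,\qquad|a^{(n)}(\xi)|\le C_n(K+|\xi|)^{l-n},$$
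with $z'\ge K$ and $|z|\le2K_0\sqrt{1+|\tau|}$. Either $\tau\ge0$ and $\xi\ge K/8$, or $-1\le\tau\le0$ and $\xi\le K/4$. In both cases, for $K\gg K_0$,
$$z'-z+2\tau\xi\ge c\,\big(z'+|\tau|(K+|\xi|)\big).$$
Three integrations by parts bound the kernel by $CT^{-l/2}(z'+K|\tau|)^{-3}$. Its Hilbert–Schmidt norm is thus at most $CT^{-l/2}K^{-1}(1+|\tau|)^{-1}$. This proves (6.4).

Derivatives of the first factor of $\chi$ contribute $O(d^{-2})$ to $\mathcal E$. Derivatives of the second factor are supported where $|x_2|\asymp\sqrt d$, and contribute $O(K^{-1}T^{1/2}d^{-3/2})$. Hence
$$\int\mathcal E\,dt\le C(T^{-1}+K^{-1}),\qquad\|(1-\chi)M\phi_t^\pm\|\le C\Big(\frac1d+\frac T{Kd}\Big).$$
Integrate Step 2 over $[T,\infty)$ for $\phi^+$, using (6.3), and over $[T_0,T]$ for $\phi^-$. Adding the results gives
$$|\langle\psi_T,MG(p)w\rangle|\le C\big(K^{-1}+T^{-1}+\epsilon(T_0)+\|1_{|x|\ge\sqrt T}\psi_{T_0}\|\big).$$
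Take the supremum over $w$, let $T\to\infty$, and then let $T_0\to\infty$. This proves (6.2). ∎

### 6.2 Distances comparable to $\sqrt t$

For bounded $F\ge0$ define the upper logarithmic mean
$$\operatorname{Av}F=\limsup_{S\to\infty}\frac1S\int_0^SF(e^\tau)\,d\tau.$$
It is subadditive and depends only on large $t$.

**Lemma 5.** Let $\mathcal K$ be a separable Hilbert space. Let $b\in C^2$ be real with $b^{(k)}(t)=O(t^{1/2-k})$ for $k=0,1,2$. Let $u,F\in L^\infty((t_0,\infty);L^2(\mathbb R;\mathcal K))$, $t_0>0$, satisfy
$$(i\partial_t+\partial_y^2)u=F\quad\text{in }\{y>b(t)+z_0\sqrt t\}.$$
Suppose that $t\|1_{|y|\le K\sqrt t}F(t)\|\to0$ for every $K$. Then, for all $z_0<z_1<z_2$,
$$\operatorname{Av}\,\|1_{z_1<(y-b(t))/\sqrt t<z_2}\,u(t)\|^2=0.$$

*Proof.* Put $t=e^\tau$ and apply the classical Galilean and lens transformations:
$$w(\tau,z)=t^{1/4}e^{-i(z^2/8+b'(t)\sqrt t\,z/2)}\,u(t,b(t)+\sqrt t\,z).$$
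For $z>z_0$, direct calculation gives
$$(i\partial_\tau+\partial_z^2+Q)w=\tilde F,\qquad Q=\frac{z^2}{16}-\frac12t^{3/2}b''z+\frac14tb'^2,$$
where $\tilde F(\tau)\to0$ in $L^2$ on bounded $z$-intervals. The potential $Q$ is bounded for bounded $z$, uniformly in $\tau$.

Let $\theta_S$ be a cutoff supported in $(\log t_0,S)$, equal to $1$ except within distance $1$ of the endpoints, with uniformly bounded derivative. Put $w_S=S^{-1/2}\theta_Sw$. Then $w_S$ is bounded in $L^2(\mathbb R^2;\mathcal K)$, and for every $Z$,
$$(i\partial_\tau+\partial_z^2+Q)w_S\to0\quad\text{in }L^2(\mathbb R\times(z_0,Z)).\tag{6.5}$$
We must prove that $w_S\to0$ in $L^2(\mathbb R\times(z_1,z_2))$.

We use two scalar inequalities that are uniform in $E\in\mathbb R$. They transfer to our setting by Fourier transformation in $\tau$ and expansion in an orthonormal basis of $\mathcal K$.

**Step 1: the case $b=0$.** For every $\varepsilon>0$ there is a $Z$ such that, for all real $E$ and all $v$,
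$$\|v\|^2_{L^2(z_1,z_2)}\le\varepsilon\|v\|^2_{L^2(z_0,Z)}+Z\|v''+(z^2/16+E)v\|^2_{L^2(z_0,Z)}.\tag{6.6}$$
Otherwise there are $E_n$ and $v_n$ such that $\|v_n\|_{L^2(z_1,z_2)}=1$, $\|v_n\|^2_{L^2(z_0,n)}\le1/\varepsilon$, and $v_n''+(z^2/16+E_n)v_n\to0$ locally in $L^2$. Along a subsequence, one of three cases occurs.

- If $E_n\to E\in\mathbb R$, local $H^2$ bounds give a nonzero solution of $v''+(z^2/16+E)v=0$ in $L^2(z_0,\infty)$. The Liouville–Green basis $z^{-1/2}e^{\pm i(z^2/8+2E\log z)}(1+o(1))$ shows that there is none.
- If $E_n\to-\infty$, pair the equation with $\chi^2v_n$, where $\chi\in C_c^\infty(z_0,\infty)$ equals $1$ on $[z_1,z_2]$. This gives $|E_n|\|\chi v_n\|^2=O(1)$, a contradiction.
- If $E_n=k_n^2\to+\infty$, variation of constants gives $v_n=A_ne^{ik_nz}+B_ne^{-ik_nz}+O(1/k_n)$ on each fixed $(z_1,Z)$. So $\|v_n\|^2_{L^2(z_1,Z)}\to(Z-z_1)/(z_2-z_1)$, which exceeds $1/\varepsilon$ for large $Z$.

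Thus (6.6) holds. With (6.5), it proves the lemma for $b=0$.

**Step 2: general $b$.** Since $b=O(\sqrt t)$, we can apply Step 1 to $u$ with a larger $z_0$. It shows that $w_S\to0$ in $L^2(\mathbb R\times(Z,Z+1))$ for some $Z>z_2$.

If $v''+Ev=F+G'$, with $v,F,G\in L^2$ supported in an interval of length $l$, then for all $\lambda>0$ we have the Carleman inequality
$$\|e^{\lambda z}v\|\le\frac l\lambda\|e^{\lambda z}F\|+l\,\|e^{\lambda z}G\|.\tag{6.7}$$
Indeed, $v=Y*F+Y'*G$ for any fundamental solution $Y$. For $E\ge-\lambda^2$, take $Y=1_{z<0}\sin(\sqrt E|z|)/\sqrt E$. For $E=-k^2$ with $k>\lambda$, take $Y=-e^{-k|z|}/(2k)$. In both cases $|e^{\lambda z}Y|\le1/\lambda$ and $|e^{\lambda z}Y'|\le1$, which gives (6.7).

Choose $z_*\in(z_0,z_1)$ and $\chi\in C_c^\infty(z_0,Z+1)$ equal to $1$ on $[z_*,Z]$. Then
$$(i\partial_\tau+\partial_z^2)(\chi w_S)=-Q\chi w_S-\chi''w_S+2\partial_z(\chi'w_S)+o(1).$$
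Apply (6.7). For large $\lambda$ the term with $Q$ is absorbed by the left side. The cutoff terms on $(Z,Z+1)$ tend to zero. Therefore
$$\limsup_{S\to\infty}\|w_S\|_{L^2(\mathbb R\times(z_1,z_2))}\le Ce^{-\lambda(z_1-z_*)},$$
with $C$ independent of $\lambda$. Let $\lambda\to\infty$. ∎

We apply the lemma to the $j$th end. Fix $\Lambda$, $c\in[1/\Lambda,\Lambda]$ and $0<\delta<1/(4\Lambda)$. Put $\eta(r)=\rho((r-c)/\delta)$ and $\Psi=\eta(x_1/t)\zeta_j\psi_t$. For large $t$, off $\Gamma$ and in $|x_2|\le K\sqrt t$,
$$(i\partial_t+\Delta)\Psi=\frac{2i}t\eta'(x_1/t)\Big(p_1-\frac{x_1}{2t}\Big)\psi_t+\frac1{t^2}\eta''(x_1/t)\psi_t.$$
This is $o(1/t)$ in $L^2$, by (5.2) with $m=\zeta_jx_1$.

On the support of $\Psi$ we have $|f(x_1)-f(ct)|\le C_\Lambda\delta\sqrt t$. Hence Lemma 5 applies to $u=e^{itp_1^2}\Psi$ as a function of $x_2$, with
$$\mathcal K=L^2(\mathbb R_{x_1}),\qquad b(t)=f(ct),\qquad z_0=C_\Lambda\delta.$$
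By reflection it also applies below the curve. Cover $[1/\Lambda,\Lambda]$ by finitely many intervals $[c-\delta,c+\delta]$, with $\delta$ arbitrarily small. Since $s\asymp x_1$ and $|y|\asymp|x_2-f(x_1)|$, we conclude that for all $\Lambda$ and $0<\varepsilon<K$,
$$\operatorname{Av}\,\|1_{t/\Lambda\le s\le\Lambda t}\,1_{\varepsilon\sqrt t\le|y|\le K\sqrt t}\,U_j\psi_t\|^2=0.\tag{6.8}$$

### 6.3 Small distances

**Lemma 6.** Let $L\ge1$ and $E\in\mathbb R$. Suppose that $(h-E)v=F+G'$, with $v\in H^1$ and $F,G\in L^2$ supported in $[-2L,2L]$. Then
$$\|v\|\le C\,(L^2\|F\|+L\|G\|+|\Pi v|),$$
where $C$ depends only on $\alpha$.

*Proof.* If $|E+\alpha^2/4|\le\alpha^2/8$, the resolvent of $h$ on $\varphi^\perp$ is uniformly bounded from $H^{-1}$ to $L^2$. This gives the claim.

Otherwise, let $k^2=E+i\epsilon$ with $\operatorname{Im}k>0$. The resolvent kernel is
$$(h-k^2)^{-1}(y,y')=\frac i{2k}\big(e^{ik|y-y'|}-e^{ik(|y|+|y'|)}\big)+\frac i{2k-i\alpha}e^{ik(|y|+|y'|)}.$$
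Here $|2k-i\alpha|\ge c(1+|k|)$. On $[-2L,2L]^2$ the kernel is therefore $O(L)$, and its $y'$-derivative is $O(1)$. Apply it to $F+G'-i\epsilon v$ and let $\epsilon\downarrow0$. ∎

Fix $j$, $\Lambda$ and $\varepsilon\in(0,1)$. Let $v=U_j\psi_t$. For large $T$ put $L=\varepsilon\sqrt T$ and
$$\chi_T=\theta(t/T)\,\eta(s/T)\,\rho(y/L).$$
Here $\theta\in C_c^\infty(1/2,3)$ equals $1$ on $[1,2]$, and $\eta\in C_c^\infty(0,\infty)$ equals $1$ on $[1/\Lambda,2\Lambda]$.

On $\operatorname{supp}\chi_T$ we have $\zeta_j=1$ and $|g-1|\le CLT^{-3/2}\le C/T$. Also $v$, $\partial_tv$ and $\nabla v$ are bounded in $L^2$. So (2.2) gives
$$(\tilde H-i\partial_t)(\chi_Tv)=F_0+\partial_sF_1+\partial_yF_2+(\partial_y^2\chi_T)v-2\partial_y\big((\partial_y\chi_T)v\big).$$
The $F_i$ are supported in $\operatorname{supp}\chi_T$, and $\|F_i(t)\|\le C/T$ with $C$ independent of $\varepsilon$.

Write $\|u\|_T^2=T^{-1}\int\|u(t)\|^2dt$ and $P=1_{|p_s|\le1/\varepsilon}$. Then $\|(1-P)\chi_Tv\|_T\le C\varepsilon$. Apply $P$ to the equation, take the Fourier transform in $(t,s)$, and use Lemma 6. The terms $F_i$ contribute at most $CL^2/(\varepsilon T)=C\varepsilon$. By (4.1) and the decay of $\varphi$, $\|\Pi\chi_Tv\|_T\to0$. Thus
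$$\|\chi_Tv\|_T^2\le C\varepsilon^2+C\|1_{\operatorname{supp}\partial_y\chi_T}v\|_T^2+o(1).$$

Take $\operatorname{Av}$ in $T$, noting that $\operatorname{Av}\big(T^{-1}\int_{aT}^{bT}F\big)=(b-a)\operatorname{Av}F$ for $0<a<b$. The middle term has mean zero by (6.8). Hence
$$\operatorname{Av}\,\|1_{t/\Lambda\le s\le\Lambda t}\,1_{|y|\le\varepsilon\sqrt{t/2}}\,U_j\psi_t\|^2\le C\varepsilon^2.$$
Add (6.8) and let $\varepsilon\to0$. For all $j$, $\Lambda$ and $K$ we obtain
$$\operatorname{Av}\,\|1_{t/\Lambda\le s\le\Lambda t}\,1_{|y|\le K\sqrt t}\,U_j\psi_t\|^2=0.$$

If $\psi\ne0$, then Lemma 4, (5.3) and $f=O(\sqrt{x_1})$ give $\Lambda$ and $K$ for which these $N$ regions carry at least half the mass of $\psi_t$ at all large times. This is a contradiction. So $\mathcal R=0$, and with (a) this proves (d). ∎

## 7. Proof of Theorem 2

After a reflection we may assume $\kappa=\kappa_1>0$ for large $s$. Let $-\lambda_0$ be a zero of the Airy function, and put $\mathsf A(z)=1_{z>0}\operatorname{Ai}(z-\lambda_0)$. Then $\mathsf A''=(z-\lambda_0)\mathsf A$ for $z\ne0$. Choose $\mathsf B\in C_c^\infty(\mathbb R)$ with $\mathsf B(0)=-\operatorname{Ai}'(-\lambda_0)/\alpha$.

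Use the variables $(t,k,y)$, where $k=s/2t\in(1,2)$ and $t\ge t_0$ is large. A dot denotes $\partial_t$ at fixed $k$. Put
$$\ell=\big(2k^2\kappa(2tk)\big)^{-1/3}\asymp t^{\beta/3},\qquad\Theta=\frac{\dot\ell\,y^2}{4\ell}-\lambda_0\int_{t_0}^t\ell^{-2}dt'.$$
The hypotheses give $(t\partial_t)^i\partial_k^n\ell=O(\ell)$ for all $i,n$. For $a\in C_c^\infty(1,2)$, define
$$w=a(k)\,\ell^{-1/2}e^{i\Theta}(\mathsf A+\ell^{-1}\mathsf B)(y/\ell),\qquad\Psi(t)=\zeta_1\,(2t)^{-1/2}e^{is^2/4t}\,w(t,s/2t,y).$$

The function $\Psi(t)$ is continuous, compactly supported and smooth up to $\Gamma$ on each side. The choice of $\mathsf B(0)$ gives exactly
$$\partial_y\Psi|_{0+}-\partial_y\Psi|_{0-}=-\alpha\Psi|_{y=0}.$$
By Green's formula, $\Psi(t)\in D(H)$, and $H\Psi=-\Delta\Psi$ off $\Gamma$. Also $\|\Psi(t)\|\to\|a\|\|\mathsf A\|$.

Terms containing derivatives of $\zeta_1$ are $O(t^{-\infty})$, because $\mathsf A$ decays rapidly and $\ell^2=O(t)$. For the rest, use
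$$\Delta=g^{-2}\partial_s^2+y\kappa'g^{-3}\partial_s+\partial_y^2-\kappa g^{-1}\partial_y.$$
The derivative $\partial_s$ acts on $w$ as $\mathcal D=ik+(2t)^{-1}\partial_k$. After removing the prefactor, $(i\partial_t+\Delta)\Psi$ becomes $r_1+r_2$ for $y\neq0$, where
$$r_1=(i\partial_t+\partial_y^2-\ell^{-3}y)w,$$
$$r_2=\Big(\frac{\partial_k^2}{4t^2}+\big[(g^{-2}-1)\mathcal D^2+2y\kappa k^2\big]+y\kappa'g^{-3}\mathcal D-\kappa g^{-1}\partial_y\Big)w.$$
We estimate both in $L^2(dk\,dy)$. With $z=y/\ell$, the Airy equation gives
$$r_1=a\,\ell^{-1/2}e^{i\Theta}\Big[-\tfrac14\ell\ddot\ell\,z^2(\mathsf A+\ell^{-1}\mathsf B)+\ell^{-3}\big(\mathsf B''-(z-\lambda_0)\mathsf B\big)-i\dot\ell\,\ell^{-2}\mathsf B\Big].$$
Hence $\|r_1\|=O(t^{2\beta/3-2}+t^{-\beta}+t^{-1-\beta/3})$.

In $r_2$, each factor $y$ costs $O(\ell)$, each $\partial_y$ costs $O(\ell^{-1})$, and each $t^{-1}\partial_k$ costs $O(\ell^{-2})$. Moreover $\kappa=O(\ell^{-3})$, $\kappa'=O(\ell^{-5})$ and $g^{-2}-1=2y\kappa+O(y^2\kappa^2)$. The leading terms in the square bracket cancel, so $\|\zeta_1r_2\|=O(\ell^{-4})=O(t^{-4\beta/3})$.

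All these powers are integrable when $1<\beta<3/2$. By Cook's argument, $\Omega_*a=\lim e^{itH}\Psi(t)$ exists. It is linear in $a$, and $\|\Omega_*a\|=\|\mathsf A\|\|a\|$.

It remains to check orthogonality.

- Since $\Psi(t)$ tends weakly to zero, $\Omega_*a\perp\mathcal H_{pp}(H)$.
- Since $\Psi(t)$ concentrates in arbitrarily narrow cones around $\omega_1$, $\Omega_*a\perp\operatorname{Ran}\Omega_j$ for $j\ne1$.
- Since $\ell\to\infty$, we have $\|1_{|y|\le r}\Psi(t)\|\to0$ for each $r$. Guided states remain uniformly localized in $y$, so $\Omega_*a\perp\operatorname{Ran}\Omega_1$.

Thus the infinite-dimensional range of $\Omega_*$ is orthogonal to the right side of (1.1). ∎
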